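\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}_{+}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}

\title{\textbf{Sharp and Uniform Stability of the Sums of $N$ Peakons for the Degasperis-Procesi Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PP_N$ be the set of all sums of $N$ peakons. We prove that every solution of the Degasperis-Procesi equation with nonnegative momentum satisfies
\[
\dist_{L^2}(u(t),\PP_N)\le C\,\|u_0\|_{L^2}^{1/4}\,\dist_{L^2}(u_0,\PP_N)^{3/4}
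\]
for all times, with an absolute constant $C$. The peakons need not be ordered or separated, their number is arbitrary, and no smallness is assumed. The exponent $3/4$ is optimal for every $N$. For ordered trains at mutual distance $L$, perturbed by $\delta$, we replace the bound $\delta^{1/4}+L^{-1/8}$ of Kabakouala \cite{K} by the optimal one, $\delta^{3/4}+e^{-L}$. The main tool is an inequality of Hoffman-Wielandt type for the cubic string.
\end{abstract}

\section{Introduction}\label{S1}

We study the Degasperis-Procesi (DP) equation
\begin{equation}\label{DP0}
u_t-u_{txx}+4uu_x=3u_xu_{xx}+uu_{xxx},\qquad (t,x)\in\R\times\R,
\end{equation}
whose integrability was shown in \cite{DHH}. It is always understood in the nonlocal form
\begin{equation}\label{DP}
u_t+\tfrac12\partial_x u^2+\tfrac32\partial_x(1-\partial_x^2)^{-1}u^2=0 .
\end{equation}
Write $y=(1-\partial_x^2)u$ for the momentum, $v=(4-\partial_x^2)^{-1}u$, and $\|\cdot\|$ for the norm of $L^2(\R)$. The conserved energy $E(u)=\int_\R yv$ satisfies
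\begin{equation}\label{E}
\tfrac14\|u\|^2\le E(u)\le\|u\|^2 ,
\end{equation}
so the energy space is $L^2(\R)$. Distances are taken in $L^2(\R)$ unless another space is indicated.

With $\varphi(x)=e^{-|x|}$, the \emph{peakon} of speed $c>0$ is the solution $c\varphi(x-ct)$. Sums of peakons keep their form under the flow. As $t\to\pm\infty$ they split into free peakons with distinct speeds (see Theorem \ref{TLS}).

\begin{Def}[Sums of $N$ Peakons and Their Speeds]
We set
\[
\PP_N=\Big\{\sum_{i=1}^N m_i\varphi(\cdot-q_i):\ m_i\ge0,\ q_i\in\R\Big\},\qquad \PP=\bigcup_{N\ge1}\PP_N .
\]
For $U\in\PP$, the sequence $\lambda(U)=(\lambda_1,\lambda_2,\dots)$ lists in decreasing order the asymptotic speeds of the solution issued from $U$, followed by zeros. The $\ell^2$ norm is denoted by $|\cdot|$.
\end{Def}

Lin and Liu \cite{LL} proved that one peakon is stable under perturbations with $y_0\ge0$. Kabakouala \cite{K} extended this to trains, by the method of Martel, Merle and Tsai \cite{MMT} and of El Dika and Molinet \cite{EM}. His theorem reads as follows. Let $0<c_1<\dots<c_N$ and $z_{i+1}-z_i\ge L$, let $y_0$ be a finite nonnegative measure, and let $\delta=\|u_0-\sum_i c_i\varphi(\cdot-z_i)\|$. If $\delta$ is small and $L$ is large, then for suitable $\xi_i(t)$,
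\begin{equation}\label{old}
\Big\|u(t)-\sum_{i=1}^Nc_i\varphi(\cdot-\xi_i(t))\Big\|\le K\big(\delta^{1/4}+L^{-1/8}\big),\qquad t\ge0 .
\end{equation}
The constant $K$ and both thresholds depend on the speeds.

Khorbatly and Molinet \cite{KM} treated ordered antipeakon-peakon trains, for a momentum that is first negative and then positive. Molinet \cite{M} proved asymptotic stability when $y_0\ge0$. The periodic peakon is studied in \cite{LLWY}. For a single peakon of the $b$-family, Chen and Qiao \cite{CQ} obtained a scale invariant estimate in $H^1$, in which the amplitude is fixed by the total momentum; its exponent is $1/4$ for the DP equation. The arguments for trains in \cite{K,KM,EM} need the peakons to be far apart. A collision can be crossed by continuity of the flow, as is done in \cite{EM} for the Camassa-Holm equation, but the constants then depend on the chosen solution.

Our aim is an estimate that is sharp and holds for all configurations at once. We work in the cone
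\[
\CC=\{u\in L^2(\R):\ (1-\partial_x^2)u\ge0\},
\]
where the total momentum may be infinite. Each $u_0\in\CC$ generates a unique solution $u\in C(\R;H^1(\R))$ (Proposition \ref{Pflow}). This includes the solutions considered in \cite{K}. Throughout the paper, $C$ denotes absolute constants, $C_s$ constants depending only on $s$, and $K$ constants depending only on prescribed speeds $c_1,\dots,c_N$.

\begin{Theo}[Uniform Stability of the Sums of $N$ Peakons]\label{T1}
Let $N\ge1$, $u_0\in\CC$ and $U_0\in\PP_N$, and suppose that $\delta=\|u_0-U_0\|\le\|u_0\|$. For every $t\in\R$ there is $U(t)\in\PP_N$ such that
\begin{equation}\label{main}
\|u(t)-U(t)\|+|\lambda(U(t))-\lambda(U_0)|\le C\,\|u_0\|^{1/4}\delta^{3/4}.
\end{equation}
Moreover, for all $u_0\in\CC$, $N\ge1$ and $0\le s<3/2$,
\begin{equation}\label{mainHs}
\sup_{t\in\R}\,\dist_{H^s}(u(t),\PP_N)\le C_s\,\|u_0\|^{1-\theta}\dist(u_0,\PP_N)^{\theta},\qquad \theta=\frac34-\frac s2 .
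\end{equation}
\end{Theo}

The speeds must be allowed to move in \eqref{main} if the constant is to be absolute (Remark \ref{Rmove}). When they are prescribed, we obtain the following result, whose second part sharpens \eqref{old}.

\begin{Theo}[Stability with Prescribed Speeds]\label{T2}
Let $0<c_1<\dots<c_N$ and $\sigma=\min\{c_1,c_2-c_1,\dots,c_N-c_{N-1}\}$. There are $\delta_0,L_0>0$, depending only on the speeds, such that the following holds for $u_0\in\CC$.
\begin{itemize}
\item[(a)] Let $\MM_c=\{U\in\PP_N:\lambda(U)=(c_N,\dots,c_1,0,\dots)\}$. If $\dist(u_0,\MM_c)\le\delta_0$, then
\[
\sup_{t\in\R}\,\dist(u(t),\MM_c)\le K\dist(u_0,\MM_c)^{3/4}.
\]
\item[(b)] If $z_{i+1}-z_i\ge L\ge L_0$ and $\delta=\|u_0-\sum_ic_i\varphi(\cdot-z_i)\|\le\delta_0$, then for every $t\ge0$ there are points $\xi_i(t)$ with $\xi_{i+1}(t)-\xi_i(t)\ge L-1+\sigma t/2$ and
\begin{equation}\label{train}
\Big\|u(t)-\sum_{i=1}^Nc_i\varphi(\cdot-\xi_i(t))\Big\|\le C|c|^{1/4}\delta^{3/4}+Ke^{-L}.
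\end{equation}
\end{itemize}
\end{Theo}

None of these rates can be improved.

\begin{Theo}[Optimality]\label{T3}
Let $0<c_1<\dots<c_N$, $0\le s<3/2$, $\theta=\frac34-\frac s2$, and
\[
u_0=\sum_{i=1}^Nc_i\varphi(\cdot-iL)+\delta\varphi(\cdot-NL-1).
\]
\begin{itemize}
\item[(a)] If $\delta>0$ is small, and $L$ is large depending on $\delta$ and the speeds, then
\[
\sup_{t\ge0}\,\dist_{H^s}(u(t),\PP_N)\ge C_s^{-1}c_N^{1-\theta}\delta^\theta .
\]
\item[(b)] If $\delta=0$, $N\ge2$ and $L$ is large, then $\inf_{\xi\in\R^N}\|u(1)-\sum_ic_i\varphi(\cdot-\xi_i)\|\ge K^{-1}e^{-L}$.
\end{itemize}
\end{Theo}

We keep the sign condition $y_0\ge0$, which is used in all the main steps. In particular, our results do not contain the sign-changing case of \cite{KM}.

Instead of localized energies, we use the whole sequence $\lambda(u)$, which is conserved. Its entries are the reciprocal eigenvalues of the cubic string of Lundmark and Szmigielski \cite{LS}. Theorem \ref{T1} comes from two inequalities in which time plays no role:
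\[
|\lambda(u)-\lambda(\tilde u)|\le6\|u-\tilde u\|,\qquad
\dist(u,\PP_N)\le C\|u\|^{1/4}\Big(\sum_{j>N}\lambda_j(u)^2\Big)^{3/8}.
\]
The first is proved in Section \ref{S3}. It is an analogue of the Hoffman-Wielandt inequality \cite{HW}, although the cubic string is not self-adjoint. The second is proved in Section \ref{S4}. Section \ref{S5} contains the proofs of Theorems \ref{T2} and \ref{T3}.

Several ideas come from other work. Spectral invariants were used for the uniform stability of multisolitons by Killip and Visan \cite{KV} for KdV, and by Koch and Tataru \cite{KT} for the cubic NLS equation. The reduction to multipeakons through estimates independent of their number is also used in \cite{CQ}. The quadratic form $J$ of Section \ref{S3} is classical for third order equations \cite{G}. The choice of zeros of an eigenfunction as knots goes back to the theory of $n$-widths \cite{MM}. The device that makes these knots nested is borrowed from the incremental $k$-median problem \cite{CKNY}.

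\section{Preliminaries}\label{S2}

To $u\in\CC$ we attach the nonnegative Radon measure $m=\frac12(1-\partial_x^2)u$, so that $u=\varphi*m$. The atoms of $m$ are called the \emph{crests} of $u$. For $\zeta\in H^2(\R)$ with compact support or exponential decay,
\begin{equation}\label{test}
\int_\R\zeta\,d(m-\tilde m)=\frac12\int_\R(u-\tilde u)(\zeta-\zeta'')\,dx .
\end{equation}

\begin{Lem}[Elementary Bounds]\label{Lelem}
The set $\PP$ is dense in $\CC$. For $u,\tilde u\in\CC$ and $0\le s<3/2$,
\begin{gather}
\|u\|^2=\iint(1+|x-x'|)e^{-|x-x'|}\,dm(x)\,dm(x')\le C\sum_{k\in\mathbb Z}m([k,k+1))^2,\label{norm}\\
\|u_x\|_{L^\infty}\le\|u\|_{L^\infty}\le\|u\|,\label{lip}\\
\|u-\tilde u\|_{H^s}\le C_s(\|u\|+\|\tilde u\|)^{2s/3}\|u-\tilde u\|^{1-2s/3}.\label{interp}
\end{gather}
If $0<h\le1$ and $U\in\PP$ has no crest in $(a-h/2,a+h/2)$, then
\begin{equation}\label{crest}
m(\{a\})\le C_s\,h^{s-3/2}\|u-U\|_{H^s}.
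\end{equation}
\end{Lem}

\noindent\textbf{Proof.}
Density follows by restricting $m$ to a large interval and then discretizing it. Since $\varphi*\varphi=(1+|x|)e^{-|x|}$, we have the identity in \eqref{norm}; the inequality is Young's inequality for sequences. Next, $|u_x|\le u$, $u(x')\ge u(x)\varphi(x'-x)$ and $\|\varphi\|=1$, which give \eqref{lip}.

For $R\ge1$, the computation of \eqref{norm} shows that $R\|\varphi(R\,\cdot)*m\|^2\le\|u\|^2$. The Fourier transform of $\varphi(R\,\cdot)*m$ is $R(1+\omega^2)(R^2+\omega^2)^{-1}\hat u$. Hence $\int_{|\omega|\ge R}|\hat u|^2\le4R^{-3}\|u\|^2$. With $w=u-\tilde u$ and $b=\|u\|+\|\tilde u\|$, a dyadic summation gives
\[
\|w\|_{H^s}^2\le C_s\big(R^{2s}\|w\|^2+R^{2s-3}b^2\big).
\]
The choice $R=(b/\|w\|)^{2/3}$ proves \eqref{interp}. Finally, \eqref{crest} follows from \eqref{test} with a nonnegative bump of width $h$ equal to $1$ at $a$, whose $H^{2-s}$ norm is at most $C_sh^{s-3/2}$.
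\hfill$\square$\medskip

The function $u=\sum_{i=1}^nm_i\varphi(\cdot-q_i)$ solves \eqref{DP} when
\begin{equation}\label{ode}
\dot q_i=\sum_jm_je^{-|q_i-q_j|},\qquad \dot m_i=2m_i\sum_jm_j\operatorname{sgn}(q_i-q_j)e^{-|q_i-q_j|}.
\end{equation}
For $q_1<\dots<q_n$ we set $S_0=1$ and
\begin{equation}\label{D}
S_p=\sum_{i_1<\dots<i_p}m_{i_1}\cdots m_{i_p}\prod_{k=1}^{p-1}\big(1-e^{q_{i_k}-q_{i_{k+1}}}\big)^2,\qquad D(z)=\sum_{p=0}^n(-z)^pS_p .
\end{equation}

\begin{Theo}[Multipeakons; See {\cite[Proposition 2.3, Theorems 2.4, 2.10 and 2.12]{LS}}]\label{TLS}
Suppose that $m_i>0$ and $q_1<\dots<q_n$ at $t=0$. Then the solution of \eqref{ode} is global, these inequalities persist, and $D$ does not depend on $t$. One has
\[
D(z)=\prod_{j=1}^n(1-z\lambda_j),\qquad\lambda_1>\dots>\lambda_n>0 .
\]
As $t\to\pm\infty$, every gap $q_{i+1}-q_i$ tends to infinity. Also, $m_i\to\lambda_{n+1-i}$ as $t\to+\infty$ and $m_i\to\lambda_i$ as $t\to-\infty$.
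\end{Theo}

Our $\lambda_j$ are the reciprocals of the numbers so denoted in \cite{LS}. Since $(4-\partial_x^2)^{-1}\varphi=\frac13e^{-|x|}-\frac16e^{-2|x|}$, we have $|\lambda(u)|^2=S_1^2-2S_2=3E(u)$. By \eqref{E},
\begin{equation}\label{trace}
\tfrac34\|u\|^2\le|\lambda(u)|^2\le3\|u\|^2 .
\end{equation}

The next statement is a variant of the global well-posedness result of \cite{ELY}.

\begin{Pro}[Global Flow on $\CC$]\label{Pflow}
For $u_0\in\CC$, equation \eqref{DP} has a unique solution $u\in C(\R;H^1(\R))$. It stays in $\CC$, and $\|u(t)\|\le2\|u_0\|$. Two such solutions satisfy
\begin{equation}\label{flow}
\|u(t)-\tilde u(t)\|\le e^{C(\|u_0\|+\|\tilde u_0\|)|t|}\|u_0-\tilde u_0\| .
\end{equation}
\end{Pro}

\noindent\textbf{Proof.}
Let $u,\tilde u$ be solutions that are continuous in $H^1$, with $\tilde u(t)\in\CC$. Then $w=u-\tilde u$ is $C^1$ in $L^2$, and
\[
\Big|\frac d{dt}\|w\|^2\Big|=\Big|\int\tilde u_xw^2+\frac32\int w\,\varphi'*\big((u+\tilde u)w\big)\Big|\le C(\|u\|+\|\tilde u\|)\|w\|^2
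\]
by \eqref{lip} and Young's inequality. For data in $\PP$, Theorem \ref{TLS} and \eqref{trace} give a global solution with $\|u(t)\|\le2\|u_0\|$. Now approximate $u_0\in\CC$ by elements of $\PP$. By Gronwall's lemma and \eqref{interp}, the corresponding solutions converge in $H^1$, locally uniformly in time. The limit is the required solution, and the same inequality gives uniqueness and \eqref{flow}.
\hfill$\square$

\section{Stability of the speeds}\label{S3}

\begin{Theo}[Lipschitz Dependence of the Speeds]\label{THW}
For all $u,\tilde u\in\PP$,
\begin{equation}\label{HW}
|\lambda(u)-\lambda(\tilde u)|\le6\,\|u-\tilde u\| .
\end{equation}
Consequently $\lambda$ extends to a map from $\CC$ to $\ell^2$ that satisfies \eqref{trace} and \eqref{HW} and is conserved by the flow.
\end{Theo}

We prepare the proof with four lemmas. Fix $m=\sum_{k=1}^nm_k\delta_{x_k}$, with $m_k>0$ and $x_1<\dots<x_n$. Put $G(x)=e^x-2+e^{-x}$. For $z\in\R$, define the wave functions $\psi$ and $\chi$ by
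\begin{equation}\label{jost}
\begin{aligned}
\psi(x)&=e^x-z\sum_{x_k<x}m_kG(x-x_k)\psi(x_k),\\
\chi(x)&=e^{-x}-z\sum_{x_k>x}m_kG(x-x_k)\chi(x_k).
\end{aligned}
\end{equation}
They are of class $C^1$, and between the crests they are combinations of $e^x$, $1$ and $e^{-x}$. At a crest, second derivatives are understood as limits from the right. In the sense of distributions,
\begin{equation}\label{string}
\psi'''-\psi'=-2z\,m\psi,\qquad\chi'''-\chi'=2z\,m\chi .
\end{equation}
The reflection $x\mapsto-x$ exchanges the roles of $\psi$ and $\chi$. Iterating \eqref{jost} shows that the coefficient of $e^x$ in $\psi$ on $(x_n,\infty)$ is $D(z)$. Since \eqref{D} is invariant under reflection, $D(z)$ is also the coefficient of $e^{-x}$ in $\chi$ on $(-\infty,x_1)$. We write $D(z;m)$ when $m$ varies, and we introduce
\[
B[\psi,\chi]=\psi''\chi-\psi'\chi'+\psi\chi''-\psi\chi,\qquad J[f]=f'^2+f^2-2ff'' .
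\]

\begin{Lem}[Variation of the Determinant]\label{Lvar}
We have $B[\psi,\chi]\equiv2D(z)$. If the masses $m_k$ depend smoothly on a parameter $\alpha$, then
\begin{equation}\label{var}
\partial_zD=-\int\psi\chi\,dm,\qquad\partial_\alpha D=-z\int\psi\chi\,d(\partial_\alpha m).
\end{equation}
\end{Lem}

\noindent\textbf{Proof.}
Let $\tilde\chi$ correspond to a second pair $(\tilde z,\tilde m)$. By \eqref{string},
\[
B[\psi,\tilde\chi]'=-2\psi\tilde\chi\,(zm-\tilde z\tilde m).
\]
To the right of all crests, $B[\psi,\tilde\chi]=e^{-x}(\psi''+\psi')=2D(z;m)$. To the left of them, it equals $e^x(\tilde\chi''-\tilde\chi')=2D(\tilde z;\tilde m)$. Equal pairs give the first claim. In general,
\[
D(z;m)-D(\tilde z;\tilde m)=-\int\psi\tilde\chi\,(z\,dm-\tilde z\,d\tilde m),
\]
and \eqref{var} follows.
\hfill$\square$\medskip

\begin{Lem}[Monotonicity of the Discriminant]\label{LJ}
Let $z>0$.
\begin{itemize}
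\item[(a)] $J[\psi]$ and $J[\chi]$ are nonnegative. Moreover, $J[\psi]>0$ on $[x_1,\infty)$ and $J[\chi]>0$ on $(-\infty,x_n)$.
\item[(b)] $J[\psi]\ge\psi'^2$ wherever $\psi\psi'<0$, and $J[\chi]\ge\chi'^2$ wherever $\chi\chi'>0$.
\end{itemize}
\end{Lem}

\noindent\textbf{Proof.}
By reflection it is enough to treat $\psi$. We have $J[\psi]=0$ on $(-\infty,x_1)$ and
\[
J[\psi]'=-2\psi(\psi'''-\psi')=4z\psi^2m .
\]
Since $\psi(x_1)\ne0$, this proves (a).

For (b), suppose that $\psi>0>\psi'$ at some point; the opposite signs are handled by considering $-\psi$. Let $(a,b)$ be the largest interval around this point on which these signs hold. Then $a$ is finite and $\psi(a)>0$, so $\psi'(a)=0$. On $(a,b)$ we have $(\psi')''=\psi'-2zm\psi\le0$. Thus $\psi'$ is concave, vanishes at $a$, and is negative afterwards. Hence $\psi''\le0$ on $(a,b)$, and $J[\psi]\ge\psi'^2$ there.
\hfill$\square$\medskip

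We now set
\[
W=\psi'\chi-\psi\chi',\qquad V=W+\psi''\chi'-\psi'\chi'' .
\]
An index $j$ indicates evaluation at $z=1/\lambda_j$. For this value of $z$ we have $D=0$, so $\psi$ is bounded at $+\infty$ and $\chi$ is bounded at $-\infty$. Therefore $\psi_j\chi_j$, $W_j$, $W_j'$ and $V_j$ are $O(e^{-|x|})$. Differentiating and using \eqref{string} and $B=0$, we obtain
\begin{equation}\label{ident}
(1-\partial_x^2)(\psi_j\chi_j)=-3\psi_j'\chi_j',\qquad W_j''=V_j-4\lambda_j^{-1}\psi_j\chi_j\,m .
\end{equation}
Integration of the second identity gives
\begin{equation}\label{Ij}
I_j:=\int_\R V_j\,dx=\frac4{\lambda_j}\int\psi_j\chi_j\,dm .
\end{equation}

\begin{Lem}[Pointwise Estimate]\label{Lpoint}
For each $j$, the functions $W_j$ and $V_j$ never vanish, and they have the same constant sign. Almost everywhere,
\begin{equation}\label{point}
(\psi_j'\chi_j')^2\le2\,W_jV_j .
\end{equation}
\end{Lem}

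\noindent\textbf{Proof.}
We drop the index $j$. Since $B=0$, we have $\psi''\chi+\psi\chi''=\psi'\chi'+\psi\chi$. Expanding with the help of this relation yields
\begin{align}
W^2&=J[\psi]\,\chi^2+J[\chi]\,\psi^2,\label{id1}\\
2WV&=W^2+J[\psi]\,\chi'^2+J[\chi]\,\psi'^2.\label{id2}
\end{align}
By \eqref{id1} and Lemma \ref{LJ}(a), $W$ does not vanish for $x<x_1$, where $\psi=e^x$, nor for $x\ge x_n$, where $\chi=e^{-x}$. At a zero of $W$ in $[x_1,x_n)$ we would have $\psi=\chi=0$. Then $\psi'^2=J[\psi]>0$ and $\chi'^2=J[\chi]>0$ there, which contradicts $B=0$. So the continuous function $W$ has a constant sign, and \eqref{id2} gives $WV>0$.

The product $\psi\chi$ has finitely many zeros. We claim that at every other point,
\begin{equation}\label{alt}
J[\psi]\ge\psi'^2\qquad\text{or}\qquad J[\chi]\ge\chi'^2 .
\end{equation}
This is Lemma \ref{LJ}(b), unless $\psi\psi'\ge0\ge\chi\chi'$. In that case \eqref{id1} gives
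\[
(J[\psi]-\psi'^2)\chi^2+(J[\chi]-\chi'^2)\psi^2=-2\psi\psi'\chi\chi'\ge0,
\]
and \eqref{alt} holds again. Inserting \eqref{alt} in \eqref{id2} proves \eqref{point}.
\hfill$\square$\medskip

\begin{Lem}[Sum Rule]\label{Lsum}
For every $x\in\R$, we have $\sum_{j=1}^nW_j(x)/I_j\le\frac12$.
\end{Lem}

\noindent\textbf{Proof.}
Fix $x$. By \eqref{jost}, $\psi(x)$ and $\psi'(x)$ are polynomials in $z$ whose degree is at most the number of crests to the left of $x$. The same holds for $\chi(x)$ and $\chi'(x)$ with the crests to the right. So $W$ has degree at most $n$, and
\[
\frac{W}{D(z)}=b_0+\sum_{j=1}^n\frac{b_j}{1-z\lambda_j},\qquad b_j=-\frac{\lambda_jW_j}{D'(1/\lambda_j)}=\frac{4W_j}{I_j},
\]
by \eqref{var} and \eqref{Ij}. For $z<0$, the quantities $\psi$, $\psi'$, $\chi$, $-\chi'$ and $D$ are all positive. Letting $z\to-\infty$ shows that $b_0\ge0$. At $z=0$ we have $W=2$ and $D=1$. Hence $\sum_{j\ge1}b_j\le2$.
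\hfill$\square$\medskip

\noindent\textbf{Proof of Theorem \ref{THW}.}
Let $w=\tilde u-u$ and $u_\alpha=u+\alpha w$. For $0<\alpha<1$, the function $u_\alpha$ has a fixed set of $n$ crests, all with positive mass. By Theorem \ref{TLS}, the numbers $\lambda_1(u_\alpha),\dots,\lambda_n(u_\alpha)$ are simple roots of the monic polynomial $\lambda^nD(1/\lambda)$. They are therefore smooth on $(0,1)$ and continuous on $[0,1]$.

We differentiate $D(1/\lambda_j)=0$ and use \eqref{var}, \eqref{test}, \eqref{ident} and \eqref{Ij}. This gives
\[
\frac{d\lambda_j}{d\alpha}=\lambda_j\,\frac{\int\psi_j\chi_j\,d(\tilde m-m)}{\int\psi_j\chi_j\,dm_\alpha}=-\frac6{I_j}\int_\R w\,\psi_j'\chi_j'\,dx .
\]
By Lemma \ref{Lpoint}, $V_j/I_j$ is a probability density and $W_j/I_j>0$. Then \eqref{point} and the Cauchy-Schwarz inequality yield
\[
\Big(\frac{d\lambda_j}{d\alpha}\Big)^2\le72\int_\R w^2\,\frac{W_j}{I_j}\,dx .
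\]
Summing with Lemma \ref{Lsum}, we get $|d\lambda/d\alpha|^2\le36\|w\|^2$. Integration in $\alpha$ proves \eqref{HW}. The last assertion follows from the density of $\PP$, Theorem \ref{TLS} and \eqref{flow}.
\hfill$\square$

\section{Stability of the sums of $N$ peakons}\label{S4}

For $u\in\CC$ we define the conserved quantity
\[
\tau_N(u)=\Big(\sum_{j>N}\lambda_j(u)^2\Big)^{1/2}.
\]

\begin{Theo}[Connection Between $\tau_N$ and the Distance to $\PP_N$]\label{Tdist}
For all $u\in\CC$ and $N\ge1$,
\begin{equation}\label{two}
\tfrac16\,\tau_N(u)\le\dist(u,\PP_N)\le C\,\|u\|^{1/4}\tau_N(u)^{3/4}.
\end{equation}
\end{Theo}

The first inequality follows from Theorem \ref{THW}, because $\tau_N$ vanishes on $\PP_N$. Both sides of the second are continuous in $L^2$. We may thus assume that $u\in\PP$ has $n>N$ crests, and we keep the notation of Section \ref{S3}.

For a finite set $Z$, put $\rho_Z(x)=\min\{1,\dist(x,Z)\}$, with $\rho_\emptyset=1$. For $A\subset\R$, we measure how much momentum $Z$ misses in $A$ by
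\begin{equation}\label{level}
\Lambda(Z;A)=\sup\Big\{r^2\,m\big(A\cap I\cap\{\rho_Z\ge r\}\big):\ 0<r\le1,\ I\text{ an interval},\ |I|\le r\Big\}.
\end{equation}
We write $\Lambda(Z)=\Lambda(Z;\R)$. This quantity does not increase when $Z$ is enlarged, and it vanishes when $Z$ contains all the crests. Finally, let $\nu(\varepsilon)=\#\{j:\lambda_j>\varepsilon\}$.

\subsection{Control of the momentum between the zeros of $\psi$}

\begin{Lem}[Number of Zeros]\label{Lzeros}
If $z>0$ and $D(z)\ne0$, then $\psi$ has at most $\nu(1/z)$ real zeros.
\end{Lem}

\noindent\textbf{Proof.}
Put $X=e^{-x}$ and $f(X,z)=e^{-x}\psi(x)$. The function $f$ is piecewise quadratic in $X$, and $f$ and $f_X$ are jointly continuous on $[0,\infty)^2$. We have $f=1$ for $X\ge e^{-x_1}$, $f(X,0)=1$, and $f(0,z)=D(z)$. On each piece, the discriminant $f_X^2-2ff_{XX}$ equals $J[\psi]$. By Lemma \ref{LJ}(a), all zeros of $f(\cdot,z)$ in $[0,\infty)$ are therefore simple.

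It follows that the number of zeros in $(0,\infty)$ is $0$ for small $z$ and is locally constant where $D(z)\ne0$. It increases by at most one when $z$ crosses a zero of $D$. There are $\nu(1/z)$ zeros of $D$ in $(0,z)$.
\hfill$\square$\medskip

\begin{Lem}[Covering of the Momentum]\label{Lcover}
There is an absolute constant $C_0$ such that, for every $\varepsilon>0$, some set $Y$ satisfies $\#Y\le\nu(\varepsilon)$ and $\Lambda(Y)\le C_0\varepsilon$.
\end{Lem}

\noindent\textbf{Proof.}
Choose $z$ with $\varepsilon\le1/z\le2\varepsilon$ and $D(z)\ne0$, and let $Y$ be the zero set of $\psi$. By Lemma \ref{Lzeros}, $\#Y\le\nu(\varepsilon)$.

Let $0<r\le\rho_Y(a)$. On $(a-r,a+r)$ the function $p=\psi'/\psi$ is locally Lipschitz, and
\[
p'=\tfrac12\big(1-p^2-J[\psi]/\psi^2\big)\le\tfrac12(1-p^2).
\]
Comparison with the solutions $\coth((x-x_0)/2)$ of the corresponding equation gives
\[
|p(x)|\le\coth\big((r-|x-a|)/2\big).
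\]
Hence $C^{-1}\le\psi(x)/\psi(a)\le C$ for $|x-a|\le3r/4$.

Take a smooth $\zeta\ge0$ supported in this interval, equal to $1$ for $|x-a|\le r/2$, and such that $|\zeta'|+|\zeta'''|\le Cr^{-3}$. By \eqref{string},
\[
2z\int\zeta\psi\,dm=\int\psi\,(\zeta'''-\zeta')\,dx .
\]
Therefore $m([a-r/2,a+r/2])\le C\varepsilon r^{-2}$. If $|I|\le r$, then $I\cap\{\rho_Y\ge r\}$ is covered by two intervals of this kind.
\hfill$\square$\medskip

\subsection{A nested choice of the crests}

Using Lemma \ref{Lcover} at the single level $\varepsilon=\lambda_{N+1}$ would give a constant that grows with $N$. To avoid this, we make the coverings at different levels compatible.

\begin{Lem}[Ordering of the Crests]\label{Lnest}
The crests of $u$ can be listed as $p_1,\dots,p_n$ in such a way that the sets $Z^j=\{p_1,\dots,p_j\}$ satisfy
\begin{equation}\label{nest}
\Lambda(Z^j)\le C\lambda_{j+1},\qquad0\le j\le n .
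\end{equation}
\end{Lem}

\noindent\textbf{Proof.}
Given finite sets $Y$ and $Z$, form $Y'\subset Z$ by moving each point of $Y$ to a nearest point of $Z$. If $Z$ is empty, put $Y'=\emptyset$. Then $\#Y'\le\#Y$, and the triangle inequality gives
\[
\dist(x,Y')\le2\dist(x,Y)+\dist(x,Z).
\]
So $\rho_{Y'}(x)\ge r$ implies $\rho_Y(x)\ge r/3$ or $\rho_Z(x)\ge r/3$. Cutting $I$ into three equal parts in \eqref{level}, we obtain
\begin{equation}\label{quasi}
\Lambda(Y')\le27\big(\Lambda(Y)+\Lambda(Z)\big).
\end{equation}

Let $\varepsilon_k=54^{-k}\lambda_1$, and let $Y_k$ be the set given by Lemma \ref{Lcover} for $\varepsilon_k$. Fix $k_*$ with $\varepsilon_{k_*}<\lambda_n$, and let $Z_{k_*}$ be the set of all crests. For $k=k_*-1,\dots,0$, let $Z_k\subset Z_{k+1}$ be obtained by moving $Y_k$ into $Z_{k+1}$. Then $\#Z_k\le\nu(\varepsilon_k)$. By \eqref{quasi} and descending induction,
\[
\Lambda(Z_k)\le54\,C_0\,\varepsilon_k .
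\]
We list the crests so that every $Z_k$ is an initial segment of the list.

For $j=n$ both sides of \eqref{nest} vanish. For $j<n$, take the largest $k$ with $\varepsilon_k\ge\lambda_{j+1}$. Then $\#Z_k\le j$, so that $Z_k\subset Z^j$, and $\varepsilon_k<54\lambda_{j+1}$. This proves \eqref{nest}.
\hfill$\square$\medskip

\subsection{Estimates on the cells}

We now take $Z=Z^N$ and split $\R$ into \emph{cells}. For $q\in Z$, the cell $A_q$ consists of the points $x$ with $|x-q|<1$ whose nearest point in $Z$ is $q$; ties are assigned to the left. Each $A_q$ is an interval. The other cells are the sets $F_k=[k,k+1)\cap\{\rho_Z=1\}$, $k\in\mathbb Z$. For a cell $A$ we write $\varepsilon(A)=\Lambda(Z;A)$.

\begin{Lem}[Summation over the Cells]\label{Lcells}
We have $\sum_A\varepsilon(A)^2\le C\,\tau_N(u)^2$.
\end{Lem}

\noindent\textbf{Proof.}
For $j>N$, say that $p_j$ \emph{touches} the cell $A$ if $|x-p_j|<\rho_Z(x)$ for some $x\in A$. Such a point $x$ lies in $(p_j-1,p_j+1)$, and in the same component of $\R\setminus Z$ as $p_j$. So $p_j$ touches at most two cells $A_q$ and three cells $F_k$.

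If none of $p_{N+1},\dots,p_j$ touches $A$, then $\rho_Z=\rho_{Z^j}$ on $A$, and $\varepsilon(A)\le\Lambda(Z^j)$. In particular, $\varepsilon(A)=0$ if $A$ is never touched. Otherwise let $p_j$ be the first point that touches $A$. By \eqref{nest},
\[
\varepsilon(A)\le\Lambda(Z^{j-1})\le C\lambda_j .
\]
Each $j>N$ arises in this way for at most five cells.
\hfill$\square$\medskip

\begin{Lem}[Approximation of One Cell by One Peakon]\label{Lone}
Let $q\in Z$, let $\mu$ be the restriction of $m$ to $A_q$, and let $M_q=m(A_q)$. There are $\bar m_q>0$ and $\bar q\in\R$ such that $w_q=\varphi*\mu-\bar m_q\varphi(\cdot-\bar q)$ vanishes outside $A_q$ and
\begin{equation}\label{one}
\|w_q\|^2\le C\,M_q^{1/2}\,\varepsilon(A_q)^{3/2}.
\end{equation}
\end{Lem}

\noindent\textbf{Proof.}
Write $M=M_q$ and $\varepsilon=\varepsilon(A_q)$, and translate so that $q=0$. If $\varepsilon=0$, then $\mu$ is a single atom and there is nothing to prove.

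On $A_q$ we have $\rho_Z(x)=|x|$. By \eqref{level}, $\mu(\{r\le|x|<2r\})\le2\varepsilon r^{-2}$. Summing over dyadic scales and then integrating in $r$, we find, for all $r>0$,
\begin{equation}\label{tail}
\mu(\{|x|\ge r\})\le\frac{3\varepsilon}{r^2},\qquad\int(|x|-r)_+\,d\mu\le\frac{3\varepsilon}r .
\end{equation}
With $h=(\varepsilon/M)^{1/2}$, this gives $\int|x|\,d\mu\le4Mh$.

Define $\bar m_q$ and $\bar q$ by the two conditions $\bar m_qe^{\pm\bar q}=\int e^{\pm x}d\mu$. Then $\bar q$ is the zero of $g(a)=\int\sinh(x-a)\,d\mu$, so it lies in the convex hull of the support of $\mu$. Since $g'\le-M$ and $|g(0)|\le4\sinh(1)Mh\le5Mh$, we have $|\bar q|\le5h$. The two conditions also give
\[
w_q(x)=
\begin{cases}
-2\displaystyle\int\sinh\big((x'-x)_+\big)\,d\mu(x'),&x\ge\bar q,\\[3mm]
-2\displaystyle\int\sinh\big((x-x')_+\big)\,d\mu(x'),&x\le\bar q .
\end{cases}
\]
Thus $w_q$ vanishes outside $A_q$. For $|x|\le5h$ we have $|w_q(x)|\le CMh$. For $|x|>5h$, \eqref{tail} gives $|w_q(x)|\le C\varepsilon/|x|$. Therefore
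\[
\|w_q\|^2\le C\big(M^2h^3+\varepsilon^2/h\big)=2CM^{1/2}\varepsilon^{3/2}.
\]
This proves \eqref{one}.
\hfill$\square$\medskip

\noindent\textbf{Proof of Theorem \ref{Tdist}.}
Let $U=\sum_{q\in Z}\bar m_q\varphi(\cdot-\bar q)\in\PP_N$, and let $m^{\rm far}$ be the restriction of $m$ to $\{\rho_Z=1\}$. Then
\[
u-U=\sum_{q\in Z}w_q+\varphi*m^{\rm far}.
\]
Taking $r=1$ in \eqref{level} shows that $m(F_k)\le\varepsilon(F_k)$. So \eqref{norm} and Lemma \ref{Lcells} give $\|\varphi*m^{\rm far}\|\le C\tau_N(u)$.

The cells $A_q$ are disjoint and have length at most $2$, so the identity in \eqref{norm} gives $\sum_qM_q^2\le C\|u\|^2$. By \eqref{one}, H\"older's inequality and Lemma \ref{Lcells},
\[
\Big\|\sum_qw_q\Big\|^2=\sum_q\|w_q\|^2\le C\Big(\sum_qM_q^2\Big)^{1/4}\Big(\sum_q\varepsilon(A_q)^2\Big)^{3/4}\le C\|u\|^{1/2}\tau_N(u)^{3/2}.
\]
Since $\tau_N(u)\le\sqrt3\,\|u\|$ by \eqref{trace}, the second inequality in \eqref{two} follows.
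\hfill$\square$

\subsection{End of the proof of Theorem \ref{T1}}

If $\delta=0$, we take $U(t)=u(t)$. Let $\delta>0$. By Theorem \ref{THW},
\[
|\lambda(u(t))-\lambda(U_0)|=|\lambda(u_0)-\lambda(U_0)|\le6\delta,
\]
and in particular $\tau_N(u(t))\le6\delta$. Since $\|u(t)\|\le2\|u_0\|$, Theorem \ref{Tdist} provides $U(t)\in\PP_N$ with
\[
\|u(t)-U(t)\|\le C\|u_0\|^{1/4}\delta^{3/4}.
\]
A second application of \eqref{HW} gives
\[
|\lambda(U(t))-\lambda(U_0)|\le6\|u(t)-U(t)\|+6\delta .
\]
As $\delta\le\|u_0\|$, this proves \eqref{main}.

We also have $\|U(t)\|\le C\|u_0\|$, so \eqref{interp} yields $\|u(t)-U(t)\|_{H^s}\le C_s\|u_0\|^{1-\theta}\delta^\theta$. Because $0\in\PP_N$, the restriction $\delta\le\|u_0\|$ does not change the infimum of $\delta$ over $U_0\in\PP_N$. Taking this infimum proves \eqref{mainHs}.
\hfill$\square$

\section{Trains with prescribed speeds}\label{S5}

In this section $0<c_1<\dots<c_N$ are fixed, and $\mathbf c=(c_N,\dots,c_1,0,\dots)$.

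\subsection{Adjustment of the speeds}

\begin{Lem}[Projection on $\MM_c$]\label{Lproj}
If $U\in\PP_N$ and $|\lambda(U)-\mathbf c|$ is small enough, depending only on $c$, then
\[
\dist(U,\MM_c)\le K|\lambda(U)-\mathbf c| .
\]
\end{Lem}

\noindent\textbf{Proof.}
The map $S=(S_1,\dots,S_N)$ is polynomial in the amplitudes $m_i$ and in the variables $a_i=e^{q_i-q_{i+1}}$. On $\MM_c$ it takes a fixed value $S^c$. Let $\mathcal B$ be a closed ball centered at $S^c$, so small that the corresponding polynomials $D$ have $N$ distinct positive zeros. The set
\[
\mathcal K=\{(m,a)\in[0,\infty)^N\times[0,1]^{N-1}:\ S(m,a)\in\mathcal B\}
\]
is compact, since $S_1=\sum m_i$. On $\mathcal K$ we have $m_i>0$ and $a_i<1$, since $S_N=\prod m_i\prod(1-a_i)^2>0$. Let $T(m,a)$ be the matrix of the derivatives of $S$ along the fields $\partial_{m_i}$ and $a_i\partial_{a_i}$. We claim that $T$ has rank $N$ on $\mathcal K$.

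Suppose first that all $a_i>0$. The flow of \eqref{ode} consists of diffeomorphisms that preserve $S$, so the rank is constant along the orbit. By Theorem \ref{TLS}, $\partial S/\partial m$ tends as $t\to+\infty$ to the Jacobian matrix of the elementary symmetric functions at a point with distinct coordinates. This matrix is invertible, so the rank is $N$.

If some $a_i$ vanish, then $D$ is the product of the polynomials \eqref{D} of the clusters that they separate. By the first case, the nonconstant coefficients of each factor can be varied freely to first order. The factors have no common zero, so the same is true of their product. This proves the claim.

By compactness, $T^{\top}(TT^{\top})^{-1}$ is bounded on $\mathcal K$. Starting from the parameters of $U$ and keeping $q_1$ fixed, we solve
\[
\frac d{d\alpha}(m,\log a)=T^{\top}(TT^{\top})^{-1}\big(S^c-S(U)\big),\qquad0\le\alpha\le1 .
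\]
Then $S$ moves along the segment from $S(U)$ to $S^c$, so the solution stays in $\mathcal K$ and ends on $\MM_c$. The amplitudes and positions change by at most $K|\lambda(U)-\mathbf c|$. As $\varphi\in H^1(\R)$, the same bound holds for the change of $U$ in $L^2$.
\hfill$\square$

\subsection{Proof of Theorem \ref{T2}}

For (a), apply Theorem \ref{T1} with $U_0\in\MM_c$ nearly realizing the distance, and then apply Lemma \ref{Lproj} to $U(t)$. The norm $\|u_0\|$ is comparable to $|c|$ by \eqref{trace}.

We turn to (b). Call $U=\sum_{i=1}^Nm_i\varphi(\cdot-q_i)$ \emph{$\ell$-ordered} if $q_{i+1}-q_i\ge\ell$ and $|m_i-c_i|\le\sigma/8$ for all $i$. In that case $S_p$ differs from the $p$th elementary symmetric function of the $m_i$ by at most $Ke^{-\ell}$. The $m_i$ are uniformly distinct, so for large $\ell$,
\begin{equation}\label{ampl}
|m_i-\lambda_{N+1-i}(U)|\le Ke^{-\ell}.
\end{equation}

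Let $U_0=\sum_ic_i\varphi(\cdot-z_i)$. By \eqref{norm}, $\|u_0\|\le C|c|$. Let $U(t)$ be given by Theorem \ref{T1}, with $U(0)=U_0$, and let $\eta\le C|c|^{1/4}\delta^{3/4}$ be the right side of \eqref{main}. We apply \eqref{ampl} to $U_0$ and to $U(t)$. Whenever $U(t)$ is $(L-1)$-ordered, its vector of amplitudes $m(t)$ then satisfies
\begin{equation}\label{ampl2}
|m(t)-c|\le\eta+Ke^{-L}.
\end{equation}

Suppose that $U(k)$ is $(L+\sigma k/2)$-ordered for some integer $k\ge0$, as is true for $k=0$. Let $\tilde U$ be the multipeakon solution equal to $U(k)$ at time $k$. We take $\delta_0$ small and $L_0$ large, independently of $k$. By \eqref{ampl2} and \eqref{ode}, on $[k,k+1]$ the amplitudes of $\tilde U$ stay within $\sigma/16$ of the $c_i$, and its gaps grow at a rate at least $3\sigma/4$. By \eqref{flow},
\[
\|\tilde U(t)-U(t)\|\le K\eta,\qquad k\le t\le k+1 .
\]

Put $\beta=\min\{1/2,\sigma/8\}$. For small $\eta$, \eqref{crest} shows that $U(t)$ has a crest within distance $\beta$ of each of the $N$ crests of $\tilde U(t)$, and hence exactly one. We then use \eqref{test} with a bump of width $2$ that equals $1$ within distance $\beta$ of a crest of $\tilde U(t)$. It shows that corresponding amplitudes differ by at most $K\eta\le\sigma/16$. Thus $U(t)$ is $(L-1+\sigma t/2)$-ordered on $[k,k+1]$, and $U(k+1)$ is $(L+\sigma(k+1)/2)$-ordered.

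By induction, $U(t)$ is $(L-1+\sigma t/2)$-ordered for all $t\ge0$. Let $\xi_i(t)$ be its crests. Their gaps are at least $1$, so \eqref{norm} gives
\[
\Big\|U(t)-\sum_ic_i\varphi(\cdot-\xi_i(t))\Big\|\le C|m(t)-c| .
\]
Together with \eqref{ampl2} and $\|u(t)-U(t)\|\le\eta$, this proves \eqref{train}.
\hfill$\square$

\subsection{Proof of Theorem \ref{T3}}

For (a), let $0<\delta<c_N$. We first consider the last two peakons alone. Initially their amplitudes are $c_N$ and $\delta$, and their gap is $1$. By Theorem \ref{TLS}, the right amplitude eventually exceeds the left one. So at some time $t_*>0$ both are equal to $(c_N+\delta)/2$. Conservation of $S_2$ shows that the gap $d$ at that time satisfies
\[
d^2\ge(1-e^{-d})^2=\frac{4c_N\delta\,(1-e^{-1})^2}{(c_N+\delta)^2}\ge(1-e^{-1})^2\,\frac\delta{c_N}.
\]
In particular $d>h:=\frac12(\delta/c_N)^{1/2}$.

In the full system, all the other interaction terms in \eqref{ode} tend to zero on $[0,t_*]$ as $L\to\infty$. For large $L$, the function $u(t_*)$ therefore has two crests of mass at least $c_N/3$ at mutual distance greater than $h$. Its other $N-1$ crests have mass at least $c_1/2$, and are far from these two and from each other.

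Center an interval of length $h$ at each of the first two crests, and an interval of length $1$ at each of the others. These $N+1$ intervals are disjoint, so any $U\in\PP_N$ has no crest in one of them. By \eqref{crest},
\[
\|u(t_*)-U\|_{H^s}\ge C_s^{-1}\min\{c_Nh^{3/2-s},\,c_1\}.
\]
For small $\delta$ the minimum is the first term, which is comparable to $c_N^{1-\theta}\delta^\theta$. This proves (a).

For (b), on $[0,1]$ the gaps stay within $K$ of $L$, and the amplitudes stay close to the $c_i$. By \eqref{ode}, $\dot m_N\ge2m_Nm_{N-1}e^{q_{N-1}-q_N}$, so that
\[
m_N(1)-c_N\ge K^{-1}e^{-L}.
\]
Let $U=\sum_ic_i\varphi(\cdot-\xi_i)$. We may assume that $\|u(1)-U\|$ is small. By \eqref{crest}, $U$ then has exactly one crest within distance $1/2$ of each crest of $u(1)$. Applying \eqref{test} near the last one gives $m_N(1)-c_j\le C\|u(1)-U\|$ for some $j$. Since $c_j\le c_N$, (b) follows.
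\hfill$\square$\medskip

In (a), Lemma \ref{Lproj} and \eqref{ampl} give $\dist(u_0,\MM_c)\le2\delta$ for large $L$. So the exponent in Theorem \ref{T2}(a) is optimal as well.

\begin{Rem}[The Role of the Modulation of the Speeds]\label{Rmove}
\normalfont
The constant in Theorem \ref{T2}(a) cannot be taken independent of the speeds. Let $\varepsilon$ be small and $c=(1-\varepsilon^2,1+\varepsilon^2)$, and consider a two-peakon solution with speeds $1\pm\varepsilon$. At very negative times it is within $O(\varepsilon)$ of $\MM_c$. At some later time both amplitudes equal $1$. Its gap $d$ then satisfies $(1-e^{-d})^2=1-\varepsilon^2$, so $d\le2\log(1/\varepsilon)+\log2$. On $\MM_c$, on the other hand, $(1-e^{-d})^2\ge1-\varepsilon^4$, so $d\ge4\log(1/\varepsilon)$. By \eqref{crest}, the distance to $\MM_c$ at that time is at least $C^{-1}$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{CQ} Y. Chen and Z. Qiao, Orbital stability of peakons for the $b$-family of equations, arXiv:2612.21373.

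\bibitem{CKNY} M. Chrobak, C. Kenyon, J. Noga and N. E. Young, Incremental medians via online bidding, \emph{Algorithmica} 50 (2008), 455--478.

\bibitem{DHH} A. Degasperis, D. D. Holm and A. N. W. Hone, A new integrable equation with peakon solutions, \emph{Theoret. and Math. Phys.} 133 (2002), 1463--1474.

\bibitem{EM} K. El Dika and L. Molinet, Stability of multipeakons, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1517--1532.

\bibitem{ELY} J. Escher, Y. Liu and Z. Yin, Global weak solutions and blow-up structure for the Degasperis-Procesi equation, \emph{J. Funct. Anal.} 241 (2006), 457--485.

\bibitem{G} M. Gregu\v{s}, \emph{Third Order Linear Differential Equations}, Reidel, Dordrecht, 1987.

\bibitem{HW} A. J. Hoffman and H. W. Wielandt, The variation of the spectrum of a normal matrix, \emph{Duke Math. J.} 20 (1953), 37--39.

\bibitem{K} A. Kabakouala, Stability in the energy space of the sum of $N$ peakons for the Degasperis-Procesi equation, \emph{J. Differential Equations} 259 (2015); arXiv:1601.07674.

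\bibitem{KM} B. Khorbatly and L. Molinet, On the orbital stability of the Degasperis-Procesi antipeakon-peakon profile, \emph{J. Differential Equations} 269 (2020); arXiv:1912.10895.

\bibitem{KV} R. Killip and M. Vi\c{s}an, Orbital stability of KdV multisolitons in $H^{-1}$, \emph{Comm. Math. Phys.} 389 (2022), 1445--1473.

\bibitem{KT} H. Koch and D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, arXiv:2008.13352.

\bibitem{LL} Z. Lin and Y. Liu, Stability of peakons for the Degasperis-Procesi equation, \emph{Comm. Pure Appl. Math.} 62 (2009), 125--146.

\bibitem{LLWY} Y. Liu, W. Luo, J. Wang and Z. Yin, Orbital stability of periodic peakons for the Degasperis-Procesi equation, arXiv:2612.25846.

\bibitem{LS} H. Lundmark and J. Szmigielski, Degasperis-Procesi peakons and the discrete cubic string, \emph{Int. Math. Res. Pap.} 2005, no. 2, 53--116; arXiv:nlin/0503036.

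\bibitem{MMT} Y. Martel, F. Merle and T.-P. Tsai, Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations, \emph{Comm. Math. Phys.} 231 (2002), 347--373.

\bibitem{MM} A. A. Melkman and C. A. Micchelli, Spline spaces are optimal for $L^2$ $n$-width, \emph{Illinois J. Math.} 22 (1978), 541--564.

\bibitem{M} L. Molinet, A rigidity result for the Holm-Staley $b$-family of equations with application to the asymptotic stability of the Degasperis-Procesi peakon, \emph{Nonlinear Anal. Real World Appl.} 50 (2019); arXiv:1810.01775.

\end{thebibliography}

\end{document}
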